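\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mU}{\mathrm{U}}
\newcommand{\mP}{\mathrm{P}}
\newcommand{\balpha}{\boldsymbol{\alpha}}

\title[A short proof of the bidiagonal factorisation criterion]
{A short proof of the bidiagonal factorisation criterion\\ for multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branquinho, D\'iaz, Foulqui\'e-Moreno, Lima and Ma\~nas proved that the recurrence matrix of a polynomial sequence splits into $r+1$ bidiagonal factors with nonzero parameters exactly when the sequence is $r$-orthogonal for a system of functionals which is regular, along with its $r$ Christoffel transformations.
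We prove both implications from one identity, by tracking the position of the last nonzero entry of a column vector.
The proof uses only the definitions and elementary linear algebra.
Their formulas for the factors and the link with branched continued fractions follow as consequences, and the Jacobi-Pi\~neiro polynomials serve as an illustration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

Fix an integer $r\geq1$. We ask when the recurrence matrix $\mH$ of a sequence of monic polynomials can be written as
\begin{equation}\label{fact}
\mH=\mL_1\cdots\mL_r\,\mU,
\end{equation}
where, for some sequence $\balpha=(\alpha_m)_{m\in\N}$ of \emph{nonzero} numbers,
\begin{equation}\label{LU}
\mL_i=\begin{bmatrix}
1\\ \alpha_i&1\\ &\alpha_{(r+1)+i}&1\\ &&\ddots&\ddots
\end{bmatrix}
\quad(1\leq i\leq r),
\qquad
\mU=\begin{bmatrix}
\alpha_0&1\\ &\alpha_{r+1}&1\\ &&\alpha_{2(r+1)}&\ddots\\ &&&\ddots
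\end{bmatrix}.
\end{equation}

Such products occur in the work of Aptekarev, Kaliaguine and Van Iseghem on vector Stieltjes continued fractions \cite{AKV}.
With positive entries they underlie the Favard theorems of \cite{BFM-osc,BFM-spectral}, and in combinatorics they generate weighted lattice paths \cite{PSZ,Sokal}.

The question was answered by Branquinho, D\'iaz, Foulqui\'e-Moreno, Lima and Ma\~nas \cite[Thms.~3.1 and~4.4]{BDFLM}, in terms of Christoffel transformations of the orthogonality functionals.
Their two implications have different proofs.
For sufficiency, they compare the Gauss-Borel factorisations of $r+1$ moment matrices.
For necessity, they build the functionals from lattice paths, using production matrices and the Euler-Gauss method \cite[Props.~2.3 and~8.2]{PSZ} together with \cite[Thm.~4.2 and Prop.~4.4]{Lima-BCF}.
They then pass to an auxiliary $(r+1)$-fold symmetric sequence and invoke Lima's theorem on the orthogonality of its components \cite[Thm.~4.7]{Lima-sym}.

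Several other works come close to this result.
Barrios Rolan\'ia and Garc\'ia-Ardila \cite[Thm.~3]{BG} had obtained a form of the sufficiency part, phrased with Geronimus transformations, by solving for the connection coefficients between the transformed sequences.
Relations of that kind go back to the vector QD-algorithm \cite{VI}.
The functionals attached to the cyclic permutations of \eqref{fact} are studied in \cite{BGM}.
The Gauss-Borel argument is extended to mixed-type orthogonality in \cite{BDFLM-mixed,BFM-mixed}.
In that setting, Ma\~nas \cite{Manas} starts from a prescribed positive factorisation and identifies the transfer of a factor with a matrix Christoffel transformation.

Our aim is to prove the whole criterion by one short argument.
The point is that the identity \eqref{key} below holds for \emph{arbitrary} monic sequences and functionals, before any orthogonality or bidiagonality is known.
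It can therefore be read in either direction.
Orthogonality forces the matrices in it to be bidiagonal, and bidiagonal matrices propagate orthogonality from $r$ initial conditions, which we are free to impose.
No lattice paths, production matrices, symmetric sequences, Favard theorem or Gauss-Borel theory are needed.

Section~\ref{sec:background} recalls the definitions.
Section~\ref{sec:main} proves the criterion and recovers the formulas of \cite[\S3]{BDFLM} for $\balpha$.
The last two sections are applications: Section~\ref{sec:bcf} deduces the description by branched continued fractions, which in \cite{BDFLM} is an ingredient of the proof, and Section~\ref{sec:JP} treats the Jacobi-Pi\~neiro polynomials.
The results are those of \cite{BDFLM}, and our contribution is the proof.
References are given for attribution only.

\section{Background}\label{sec:background}

Indices start at $0\in\N$.
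We work over $\C$; apart from statements about positivity or integrals, any field would do.
A \emph{monic sequence} is a column $\mP=[P_n]_{n\in\N}$ in which $P_n$ is a monic polynomial of degree $n$.
It is a basis of $\C[x]$, so $x\mP=\mH\mP$ for a unique row-finite matrix $\mH$, its \emph{recurrence matrix}.
Conversely, $\mH$ determines $\mP$.
For a linear functional $u$ on $\C[x]$, put $(xu)[f]=u[xf]$, and let $u[\mP]$ be the column with entries $u[P_n]$.
Then $u[\mathrm{A}\mP]=\mathrm{A}\,u[\mP]$ for any row-finite matrix of numbers $\mathrm{A}$.

Given a system of functionals $V=(v_1,\dots,v_r)$, form the list
\[
(w_0,w_1,w_2,\dots)=(v_1,\dots,v_r,\;xv_1,\dots,xv_r,\;x^2v_1,\dots),
\qquad\text{so that}\quad w_{n+r}=x\,w_n.
\]
On the step-line, the \emph{type II} multiple orthogonal polynomial $P_n$ is the monic polynomial of degree $n$ annihilated by $w_0,\dots,w_{n-1}$.
The \emph{type I} form $q_n$ is the linear combination of $w_0,\dots,w_n$ with $q_n[x^l]=\delta_{l,n}$ for $l\leq n$.
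Collecting its terms as $\sum_iA_{n,i}(x)\,v_i$ gives the type I polynomials $A_{n,i}$.
These two linear problems have determinants $\Delta_n$ and $\Delta_{n+1}$, where
\[
\Delta_n=\det\big(w_k[x^l]\big)_{0\leq l,k<n},\qquad\Delta_0=1.
\]
We call $V$ \emph{regular} if all these polynomials exist and are unique, that is, if no $\Delta_n$ vanishes.
A monic sequence $\mP$ is \emph{$r$-orthogonal} for $V$ if, for all $k\in\N$,
\begin{equation}\label{orth}
w_k[P_k]\neq0\qquad\text{and}\qquad w_k[P_n]=0\quad\text{for }n>k.
\end{equation}
The relation between the two notions is standard \cite{Maroni,VI}.

\begin{lemma}\label{regular}
A system is regular if and only if it has an $r$-orthogonal monic sequence.
That sequence consists of the type II polynomials, and $w_n[P_n]=\Delta_{n+1}/\Delta_n$.
\end{lemma}

\begin{proof}
Either hypothesis provides a monic sequence with $w_k[P_n]=0$ for $n>k$.
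Replacing each $x^l$ by $P_l$ leaves $\Delta_n$ unchanged and makes its matrix triangular, so $\Delta_n=\prod_{l<n}w_l[P_l]$.
\end{proof}

The \emph{Christoffel transformations} of $V=V^{[0]}$ are
\[
V^{[j]}=(v_{j+1},\dots,v_r,xv_1,\dots,xv_j),\qquad 1\leq j\leq r.
\]
The list belonging to $V^{[j]}$ is simply $(w_j,w_{j+1},\dots)$.

\section{Bidiagonal factorisations linked to Christoffel transformations}\label{sec:main}

We first prove the criterion, with a single formula for all the entries of the factors.
Afterwards we express that formula through triangular factors, polynomial coefficients and determinants.

\begin{theorem}[{\cite[Thms.~3.1 and~4.4]{BDFLM}}]\label{main}
The recurrence matrix of a monic sequence $\mP$ has a factorisation \eqref{fact}--\eqref{LU}, with all $\alpha_m\neq0$, if and only if $\mP$ is $r$-orthogonal for a system $V$ such that $V^{[0]},\dots,V^{[r]}$ are regular.

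Moreover, for any such system, let $\mP^{[j]}$ be the $r$-orthogonal sequence of $V^{[j]}$, let $\mH^{[j]}$ be its recurrence matrix, and put $h_{(r+1)n+j}=w_{n+j}\big[P_n^{[j]}\big]$ for $n\in\N$ and $0\leq j\leq r$. Then
\begin{equation}\label{cyclic}
\mH^{[j]}=\mL_{j+1}\cdots\mL_r\,\mU\,\mL_1\cdots\mL_j\quad(0\leq j\leq r),
\qquad\text{with}\qquad
\alpha_m=\frac{h_{m+r}}{h_m}.
\end{equation}
\end{theorem}

Say that a column of numbers has \emph{depth} $n$ if its entry of index $n$ is nonzero and all later entries vanish.
For example, the unit column $e_n$ has depth $n$, and \eqref{orth} says that $w_k[\mP]$ has depth $k$.
The proof rests on the following observation.

\begin{lemma}\label{depth}
Let $\mathrm{A}$ be a row-finite matrix and let $s\in\N$.
Suppose that, for each $n$, $\mathrm{A}$ maps some column $z_n$ of depth $n$ to a column of depth $n+s$.
Then it maps every column of depth $n$ to a column of depth $n+s$.
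\end{lemma}

\begin{proof}
A column of depth $n$ is a linear combination of $z_0,\dots,z_n$ in which $z_n$ has a nonzero coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take any system $V$ and any monic sequences $\mP^{[0]},\dots,\mP^{[r]}$.
Expanding one basis in another gives unique row-finite matrices with
\begin{equation}\label{connect}
\mP^{[i-1]}=\mL_i\,\mP^{[i]}\quad(1\leq i\leq r),
\qquad
x\,\mP^{[r]}=\mU\,\mP^{[0]}.
\end{equation}
For now we know only that $\mL_i$ has ones on its diagonal and zeros above it, and that $\mU$ has ones on its superdiagonal and zeros above it.
Define the columns
\[
y_m=w_{n+j}\big[\mP^{[j]}\big]\qquad\text{for }m=(r+1)n+j,\quad n\in\N,\quad 0\leq j\leq r.
\]
Apply $w_{n+i}$ to the first relation in \eqref{connect} and $w_n$ to the second. Since $xw_n=w_{n+r}$, this gives
\begin{equation}\label{key}
y_{m+r}=
\begin{cases}
\mL_i\,y_m&\text{if }m=(r+1)n+i,\quad1\leq i\leq r,\\
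\mU\,y_m&\text{if }m=(r+1)n.
\end{cases}
\end{equation}
By \eqref{orth}, the statement that $\mP^{[j]}$ is $r$-orthogonal for $V^{[j]}$ for all $0\leq j\leq r$ means that
\begin{equation}\label{star}
y_m\text{ has depth }\lfloor m/(r+1)\rfloor\text{ for every }m\in\N.
\end{equation}
From $m$ to $m+r$, this prescribed depth goes from $n$ to $n+1$ in the first case of \eqref{key}, and stays equal to $n$ in the second.

\smallskip
\emph{Sufficiency.}
Let every $V^{[j]}$ be regular, and take for $\mP^{[j]}$ its $r$-orthogonal sequence, so that \eqref{star} holds.
By \eqref{key} and Lemma~\ref{depth}, $\mL_ie_n$ has depth $n+1$ and $\mU e_n$ has depth $n$.
Hence these matrices have the form \eqref{LU}, with all $\alpha_m\neq0$.
The last nonzero entry of $y_m$ is $h_m$, so \eqref{key} gives $h_{m+r}=\alpha_mh_m$.
Finally, \eqref{connect} gives
\[
x\mP^{[j]}=\mL_{j+1}\cdots\mL_r\,x\mP^{[r]}=\mL_{j+1}\cdots\mL_r\,\mU\,\mL_1\cdots\mL_j\,\mP^{[j]},
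\]
which proves \eqref{cyclic}.

\smallskip
\emph{Necessity.}
Let $x\mP=\mL_1\cdots\mL_r\mU\mP$, with factors as in \eqref{LU} and all $\alpha_m\neq0$.
The monic sequences $\mP^{[j]}=(\mL_1\cdots\mL_j)^{-1}\mP$, $0\leq j\leq r$, satisfy \eqref{connect} with these factors.
Define each functional $v_i$ by its values on the basis $\mP^{[i-1]}$:
\begin{equation}\label{defv}
v_i\big[\mP^{[i-1]}\big]=e_0,\qquad1\leq i\leq r.
\end{equation}
Then $y_0=\dots=y_{r-1}=e_0$ have depth $0$.
By Lemma~\ref{depth} with $z_n=e_n$, each $\mL_i$ increases depth by one and $\mU$ preserves it.
So \eqref{star} follows from \eqref{key} by induction on $m$.
Thus $\mP=\mP^{[0]}$ is $r$-orthogonal for $V$, and every $V^{[j]}$ is regular by Lemma~\ref{regular}.
\end{proof}

\begin{remark}
The relations \eqref{connect} are familiar; see \cite{BG} and \cite[\S3.1]{Lima-sym}.
For sequences already known to be orthogonal, \eqref{key} is the column-by-column form of the relations between upper Gauss-Borel factors in \cite[\S3]{BDFLM}.
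The choice \eqref{defv} amounts to $v_i[\mP]=\mL_1\cdots\mL_{i-1}e_0$, and initial data built in this way from the lower factors are used in \cite{BFM-osc,BFM-spectral} to obtain positive measures.
Theorem~\ref{bcf} will show that these are also the lattice-path functionals of \cite{BDFLM,Lima-BCF}.
The saving comes from defining $v_i$ on the basis $\mP^{[i-1]}$, so that its moments never have to be computed.
\end{remark}

The proof also shows that the factors determine the system up to normalisation.

\begin{corollary}\label{unique}
For each sequence $\balpha$ of nonzero numbers, there is exactly one system $V=V_{\balpha}$ such that $v_1[1]=\dots=v_r[1]=1$, all $V^{[j]}$ are regular, and $h_{m+r}/h_m=\alpha_m$ for all $m$.
\end{corollary}

\begin{proof}
Let $\mP$ be the monic sequence with recurrence matrix \eqref{fact}.
The system \eqref{defv} has the stated properties.
For any system with these properties, \eqref{cyclic} gives $\mP^{[0]}=\mP$, then \eqref{connect} determines the other $\mP^{[j]}$, and orthogonality together with $v_i[1]=1$ forces \eqref{defv}.
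\end{proof}

We turn to the formulas of \cite[Thm.~3.1, Cors.~3.3 and~3.4]{BDFLM}.
For a regular system we use the following notation, adding a superscript $[j]$ when the system is $V^{[j]}$:
\begin{itemize}[leftmargin=*]
\item $p_n$ is the coefficient of $x^{n-1}$ in $P_n$, with $p_0=0$;
\item $\lambda_n$ is the coefficient of $w_n$ in $q_n$; if $n=rl+k$ with $0\leq k<r$, it is the coefficient of $x^l$ in $A_{n,k+1}$;
\item $\mathrm{C}=(c_{l,k})$ and $\mathrm{D}=(d_{l,k})$ are the unit-lower-triangular and upper-triangular factors in the Gauss-Borel (LU) factorisation $\big(w_k[x^l]\big)_{l,k\in\N}=\mathrm{C}\mathrm{D}$, with $c_{l,-1}=0$;
\item $\widehat\Delta_{n+1}$ is $\Delta_n$ with $x^{n-1}$ replaced by $x^n$ in its last row, with $\widehat\Delta_1=0$.
\end{itemize}

\begin{corollary}\label{formulas}
Let $V^{[0]},\dots,V^{[r]}$ be regular. For $n\in\N$ and $0\leq j\leq r$, the terms of the ratios $\alpha_m=h_{m+r}/h_m$ are
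\begin{equation}\label{ratios}
h_{(r+1)n+j}=d^{[j]}_{n,n}=\frac1{\lambda_n^{[j]}}=\frac{\Delta_{n+1}^{[j]}}{\Delta_n^{[j]}}.
\end{equation}
The same entries are the differences
\begin{equation}\label{differences}
\alpha_{(r+1)n}=p_n^{[r]}-p_{n+1}^{[0]},
\qquad
\alpha_{(r+1)n+i}=p_{n+1}^{[i-1]}-p_{n+1}^{[i]}\quad(1\leq i\leq r),
\end{equation}
where $-p_n^{[j]}=c^{[j]}_{n,n-1}=\widehat\Delta^{[j]}_{n+1}/\Delta_n^{[j]}$.
If every $v_i[1]$ is positive, then all $\alpha_m$ are positive if and only if all $\Delta_n^{[j]}$ are positive.
\end{corollary}

\begin{proof}
Consider any one regular system, and expand $x^l=\sum_{n\leq l}c_{l,n}P_n$.
Applying $w_k$ gives the Gauss-Borel factorisation, with $d_{n,k}=w_k[P_n]$, and comparing coefficients gives $c_{n,n-1}=-p_n$.
We have $q_n[P_l]=\delta_{l,n}$, by the definition of $q_n$ for $l\leq n$ and by \eqref{orth} for $l>n$. Therefore
\begin{equation}\label{dual}
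q_n[x^l]=c_{l,n}\qquad\text{and}\qquad 1=q_n[P_n]=\lambda_n\,w_n[P_n].
\end{equation}
Substituting $x^n=P_n-p_nx^{n-1}-\cdots$ in the last row of $\widehat\Delta_{n+1}$ gives $\widehat\Delta_{n+1}=-p_n\Delta_n$.
These facts and Lemma~\ref{regular}, applied to $V^{[j]}$, prove \eqref{ratios} and the expressions for $p_n^{[j]}$.

Row by row, \eqref{connect} reads
\begin{equation}\label{rows}
P_{n+1}^{[i-1]}=P_{n+1}^{[i]}+\alpha_{(r+1)n+i}\,P_n^{[i]},
\qquad
xP_n^{[r]}=P_{n+1}^{[0]}+\alpha_{(r+1)n}\,P_n^{[0]},
\end{equation}
and the coefficients of $x^n$ give \eqref{differences}.
Lastly, $h_{i-1}=v_i[1]$ for $1\leq i\leq r$.
When these numbers are positive, each of the two positivity conditions is equivalent to $h_m>0$ for all $m$.
\end{proof}

The expression for $\alpha_m$ as a ratio of the determinants $\Delta_n^{[j]}$ is due to \cite[\S7]{AKV}.

\section{Bidiagonal factorisations and branched continued fractions}\label{sec:bcf}

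We now identify the moments of $V_{\balpha}$.
Consider paths on $\N$ that start at $0$ and move by rises $l\to l+1$, of weight $1$, and falls $l+r\to l$, of weight $\alpha_l$.
The weight of a path is the product over its steps.
The total weight of the paths that end at $m$ and have $k$ falls is the modified $r$-Stieltjes-Rogers polynomial $S_k^{(r;m)}(\balpha)$ of \cite{PSZ}.

\begin{theorem}[{\cite[Thm.~4.1 and Prop.~4.6]{BDFLM}}]\label{bcf}
For a monic sequence $\mP$ and a sequence $\balpha$ of nonzero numbers, the following are equivalent:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $x\mP=\mL_1\cdots\mL_r\mU\mP$;
\item $\mP$ is $r$-orthogonal for the system with moments $v_i[x^k]=S_k^{(r;i-1)}(\balpha)$;
\item $\mP$ is $r$-orthogonal for a system whose series $g_i=\sum_kv_i[x^k]\,t^k$, $1\leq i\leq r$, belong to a sequence $(g_m)_{m\in\N}$ of formal power series with
\begin{equation}\label{EG}
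g_0=1,\qquad g_{m+1}-g_m=\alpha_m\,t\,g_{m+r+1}\quad(m\in\N).
\end{equation}
\end{enumerate}
The system in (b) and (c) is $V_{\balpha}$.
In terms of the type I forms $q_n^{[j]}$ of $V_{\balpha}^{[j]}$, the only solution of \eqref{EG} is
\begin{equation}\label{gm}
g_{m+1}=\sum_{k\geq0}S_k^{(r;m)}(\balpha)\,t^k=\sum_{k\geq0}q_n^{[j]}\big[x^{n+k}\big]\,t^k,
\qquad m=(r+1)n+j,\quad0\leq j\leq r.
\end{equation}
\end{theorem}

\begin{proof}
With $g_{m+1}=\sum_ks_{m,k}\,t^k$, the conditions \eqref{EG} become
\begin{equation}\label{srec}
s_{m,k}=s_{m-1,k}+\alpha_m\,s_{m+r,k-1}\quad(m,k\in\N),
\qquad s_{-1,k}=\delta_{k,0},\quad s_{m,-1}=0.
\end{equation}
This has exactly one solution, by induction on $k$ and then on $m$.
The numbers $S_k^{(r;m)}(\balpha)$ solve it, as one sees by removing the last step of a path.

For the system $V_{\balpha}$, substitute \eqref{rows} into $x^l=\sum_nc^{[i-1]}_{l,n}P_n^{[i-1]}$ and, for $l\geq1$, into $x^l=\sum_nc^{[r]}_{l-1,n}\,xP_n^{[r]}$. This yields
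\[
c^{[i]}_{l,n}=c^{[i-1]}_{l,n}+\alpha_{(r+1)n+i}\,c^{[i-1]}_{l,n+1},
\qquad
c^{[0]}_{l,n}=c^{[r]}_{l-1,n-1}+\alpha_{(r+1)n}\,c^{[r]}_{l-1,n}.
\]
Together with $c^{[0]}_{0,0}=1$, these relations say that $s_{(r+1)n+j,\,k}=c^{[j]}_{n+k,n}$ also solves \eqref{srec}.
By \eqref{dual}, this proves \eqref{gm}.

Since $q_0^{[i-1]}$ is the $i$-th functional of $V_{\balpha}$, the case $n=0$ of \eqref{gm} shows that (b) and (c) both state that $\mP$ is the $r$-orthogonal sequence of $V_{\balpha}$.
By \eqref{cyclic}, this is (a).
\end{proof}

The continued fraction now comes from the Euler-Gauss manipulation of \cite{PSZ}.
Each $g_m$ has constant term $1$, so we may put $f_m=g_{m+1}/g_m$.
Dividing the recurrence \eqref{EG} by $g_{m+1}$ gives
\[
f_m=\frac1{1-\alpha_m\,t\,f_{m+1}\cdots f_{m+r}}.
\]
Iteration expands $f_0=\sum_kv_1[x^k]\,t^k$ as the Stieltjes-type $r$-branched continued fraction with coefficients $\balpha$.
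These are the same numbers as in Corollary~\ref{formulas}, by the definition of $V_{\balpha}$.

\section{Case study: the Jacobi-Pi\~neiro weights}\label{sec:JP}

By \eqref{cyclic}, factoring a given recurrence matrix requires only the numbers $h_m$.
We compute them for
\[
v_i[f]=\int_0^1f(x)\,x^{a_i-1}(1-x)^b\,\mathrm{d}x,\qquad1\leq i\leq r,
\]
where $b>-1$, $a_i>0$, and no two of $a_1,\dots,a_r$ differ by an integer.
We use the Mellin transform, as is done for these polynomials in \cite{SVA}.
Extend the parameters by $a_{l+r}=a_l+1$ for $l\geq1$.
Then the $a_l$ are distinct, and $w_m$ has weight $x^{a_{m+1}-1}(1-x)^b$.

Write $(s)_k=s(s+1)\cdots(s+k-1)$.
For $f=\sum_{k\leq n}\phi_kx^k$ and $s>0$, the beta integral gives
\[
\int_0^1f(x)\,x^{s-1}(1-x)^b\,\mathrm{d}x=\frac{\Gamma(s)\Gamma(b+1)}{\Gamma(s+b+n+1)}\,R_f(s),
\qquad
R_f(s)=\sum_{k=0}^n\phi_k\,(s)_k\,(s+b+k+1)_{n-k}.
\]
If $R_f=0$, then $f$ is orthogonal to all polynomials for a positive weight, so $f=0$.
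Hence $f\mapsto R_f$ is a bijection of the polynomials of degree at most $n$, and we may define $P_n^{[j]}$ as the polynomial $f$ with
\[
R_f(s)=(b+1)_n\prod_{l=1}^n\frac{s-a_{j+l}}{a_{j+l}+b+n}.
\]
It is monic of degree $n$, because $R_f(-b-n)=(-1)^n(b+1)_n\,\phi_n$, and it is annihilated by $w_j,\dots,w_{j+n-1}$.
Taking $s=a_{j+n+1}$ gives, with $\mathrm{B}$ the beta function,
\[
h_{(r+1)n+j}=\mathrm{B}(a_{j+n+1},\,b+n+1)\prod_{l=1}^n\frac{a_{j+n+1}-a_{j+l}}{a_{j+l}+b+n}\neq0.
\]
So every $V^{[j]}$ is regular, and $\alpha_m=h_{m+r}/h_m$ yields the factorisation of \cite[Cor.~5.2]{BDFLM} in the following form.

\begin{corollary}
The step-line recurrence matrix of the Jacobi-Pi\~neiro polynomials satisfies \eqref{fact}--\eqref{LU} with, for $n\in\N$ and $1\leq i\leq r$,
\begin{align*}
\alpha_{(r+1)n}&=a_{n+1}\,\frac{\prod_{l=1}^{n}(a_l+b+n)}{\prod_{l=1}^{n+1}(a_l+b+n+1)},\\
\alpha_{(r+1)n+i}&=(a_{n+i+1}-a_i)(b+n+1)\,\frac{\prod_{l=1}^{n}(a_{i+l}+b+n)}{\prod_{l=0}^{n+1}(a_{i+l}+b+n+1)}.
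\end{align*}
\end{corollary}

After multiplication by $b$, these entries tend to $a_{n+1}$ and $a_{n+i+1}-a_i$ as $b\to\infty$.
The limits are the entries found in \cite[\S5.3]{BDFLM} for the multiple Laguerre polynomials of the first kind.

\begin{thebibliography}{99}

\bibitem{AKV}
A.~Aptekarev, V.~Kaliaguine and J.~Van Iseghem,
\emph{The genetic sums' representation for the moments of a system of Stieltjes functions and its application},
Constr. Approx. \textbf{16} (2000), 487--524.

\bibitem{BG}
D.~Barrios Rolan\'ia and J.~C.~Garc\'ia-Ardila,
\emph{Geronimus transformations for sequences of $d$-orthogonal polynomials},
arXiv:1905.08746.

\bibitem{BGM}
D.~Barrios Rolan\'ia, J.~C.~Garc\'ia-Ardila and D.~Manrique,
\emph{On the Darboux transformations and sequences of $p$-orthogonal polynomials},
arXiv:1910.03039.

\bibitem{BDFLM}
A.~Branquinho, J.~E.~F.~D\'iaz, A.~Foulqui\'e-Moreno, H.~Lima and M.~Ma\~nas,
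\emph{Bidiagonal matrix factorisations related to multiple orthogonal polynomials},
arXiv:2412.03694.

\bibitem{BDFLM-mixed}
A.~Branquinho, J.~E.~F.~D\'iaz, A.~Foulqui\'e-Moreno, H.~Lima and M.~Ma\~nas,
\emph{Bidiagonal factorization of recurrence banded matrices in mixed multiple orthogonality},
arXiv:2410.15363.

\bibitem{BFM-osc}
A.~Branquinho, A.~Foulqui\'e-Moreno and M.~Ma\~nas,
\emph{Oscillatory banded Hessenberg matrices, multiple orthogonal polynomials and random walks},
arXiv:2203.13578.

\bibitem{BFM-spectral}
A.~Branquinho, A.~Foulqui\'e-Moreno and M.~Ma\~nas,
\emph{Spectral theory for bounded banded matrices with positive bidiagonal factorization and mixed multiple orthogonal polynomials},
Adv. Math. \textbf{434} (2023), 109313.

\bibitem{BFM-mixed}
A.~Branquinho, A.~Foulqui\'e-Moreno and M.~Ma\~nas,
\emph{Bidiagonal factorization of banded recursion matrices for mixed-type multiple orthogonal polynomials},
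arXiv:2603.21345.

\bibitem{Lima-BCF}
H.~Lima,
\emph{Multiple orthogonal polynomials associated with branched continued fractions for ratios of hypergeometric series},
arXiv:2208.03539.

\bibitem{Lima-sym}
H.~Lima,
\emph{Bidiagonal matrix factorisations associated with symmetric multiple orthogonal polynomials and lattice paths},
arXiv:2308.03561.

\bibitem{Manas}
M.~Ma\~nas,
\emph{Positive bidiagonal factorizations: combinatorial structure, spectral theory, and matrix continued fractions},
arXiv:2609.26066.

\bibitem{Maroni}
P.~Maroni,
\emph{L'orthogonalit\'e et les r\'ecurrences de polyn\^omes d'ordre sup\'erieur \`a deux},
Ann. Fac. Sci. Toulouse (5) \textbf{10} (1989), 105--139.

\bibitem{PSZ}
M.~P\'etr\'eolle, A.~D.~Sokal and B.-X.~Zhu,
\emph{Lattice paths and branched continued fractions: an infinite sequence of generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise Hankel-total positivity},
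arXiv:1807.03271.

\bibitem{SVA}
C.~Smet and W.~Van Assche,
\emph{Mellin transforms for multiple Jacobi-Pi\~neiro polynomials and a $q$-analogue},
J. Approx. Theory \textbf{162} (2010), 782--806.

\bibitem{Sokal}
A.~D.~Sokal,
\emph{Multiple orthogonal polynomials, $d$-orthogonal polynomials, production matrices, and branched continued fractions},
arXiv:2204.11528.

\bibitem{VI}
J.~Van Iseghem,
\emph{Vector orthogonal relations. Vector QD-algorithm},
J. Comput. Appl. Math. \textbf{19} (1987), 141--150.

\end{thebibliography}

\end{document}
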